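# Wilson spaces and a short proof of the Bachmann–Hopkins theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field of characteristic $p$. Put $\Lambda=\mathbb Z_{(p)}$ and $K_n=K(\Lambda(n),2n)$. The $K_n$ are normed monoids, that is, motivic spaces with finite étale transfers. Together they form a graded normed algebra, so $K_n$ receives a canonical map from the $n$-th normed extended power of $K_1$.

**Theorem A** (Bachmann–Hopkins [BH, §1.4]). *For every field $k$ of characteristic $p$ and every $n\ge1$, the canonical map $D_n^\otimes K_1\to K_n$ is an equivalence of normed monoids.*

**Previous work.** The motivic Steenrod algebra and the Hopkins–Morel isomorphism were known away from the characteristic [Vo, HKØ, Ho]. At the characteristic, the expected dual Steenrod algebra was known to be a retract of the actual one [FS]. Bachmann and Hopkins deduce the remaining cases from Theorem A.

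To my knowledge theirs is the only proof. It computes the homology of $\Omega_{\mathbb G_m}JS^{2n,n}$ using motivic Toda fibrations, a cyclic norm and power operations. It then propagates the answer through normed and derived Hopf algebras, and ends with a derived Ravenel–Wilson Hopf ring.

**What is new.** I prove Theorem A in full without these tools, and without using any result of [BH]. There are three steps.

1. A connectivity argument shows that $\Omega_{\mathbb G_m}$ preserves $p$-local cellular objects of weight $\ge2$ (§4).
2. The spaces $W_n=\Omega^\infty\Sigma^{2n,n}\mathrm{MGL}_{(p)}$, $n\geq 1$, have the same homology as their topological counterparts (§5). A first discrepancy would be constant along an unstable Adams–Novikov resolution of $\mathbb A^n\setminus0$. It would therefore appear in the homology of $\Omega_{\mathbb G_m}(\mathbb A^n\setminus0)$, which is computed directly in §3.
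3. One Koszul complex then gives both the Hopkins–Morel isomorphism and Theorem A (§7).

This reverses the order of [BH], where step 2, a case of Hopkins's Wilson space hypothesis, is an application of Theorem A.

From [BH] I take the idea of combining loop groups, Levine's effectivity theorem and the Ravenel–Wilson relation. The resolution is that of [BCM], and the convergence argument is in the spirit of [ArK].

### Results used

Pullback along the essentially smooth map $\operatorname{Spec}k\to\operatorname{Spec}\mathbb F_p$ preserves $K_n$ and commutes with $D_n^\otimes$. So **from now on $k=\mathbb F_p$**. The spectra $\mathrm{MGL}$ and $\mathrm{MU}$, the Lazard ring $L$, and all homology are localized at $p$. Write $H=H\Lambda$.

A *space* is a pointed motivic space. Write $\mathbb G^j=\mathbb G_m^{\wedge j}$, $\Omega_{\mathbb G}=\Omega^{1,1}$ and $\Omega_{\mathbb P}=\Omega^{2,1}$. Let $\mathcal S$ be the category of motivic $S^1$-spectra, with adjunction $\sigma^\infty:\mathcal S\rightleftarrows\mathrm{SH}:\omega^\infty$. Let $\mathcal S(r)$ be the localizing subcategory generated by $\mathbb G^r\wedge U_+$ for smooth $U$. Connectivity refers to homotopy sheaves.

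Besides standard foundations, and the facts about norms recalled in §6, I use the following. These are also inputs to [BH].

**(I1)** [Mo] Motivic localization preserves connectivity. So does $\Omega_{\mathbb G}$, on spectra and on connected spaces. If a space $X$ is $c$-connective with $c\ge2$, the fiber of $X\to\Omega^\infty\Sigma^\infty X$ is $(2c-1)$-connective, where $\Sigma^\infty X\in\mathcal S$. For $a,b\ge1$ one has $[\mathbb G^a,\mathbb G^b]=K^{MW}_{b-a}(k)$ in $\mathcal S$ and in $\mathrm{SH}$. For free $\mathrm{MGL}$-modules one gets $K^M_{b-a}(k)_{(p)}$ instead [Ho, §3].

**(I2)** $\pi_{**}H=\Lambda$, by [GL] and Quillen's computation of $K_*(\mathbb F_p)$. The spectrum $H$ is effective [Le, Theorem 10.5.1].

**(I3)** The functor $\sigma^\infty$ is conservative on bounded below objects of $\mathcal S(2)$ ([Ba4]; [Fe, §6.2]; [ABH, Theorem 2.2.30]). This is used only at the very end.

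**(I4)** [Wi], [RW, §§4–5] For $n\ge1$, the homology of $W_n^{\rm top}=\Omega^\infty\Sigma^{2n}\mathrm{MU}$ is even, free and of finite type. Its homology and cohomology rings are polynomial. Double suspension is an isomorphism
$$QH_*(W_n^{\rm top})\to PH_{*+2}(W_{n+1}^{\rm top})$$
from indecomposables to primitives. The Hopf ring of $\mathrm{MU}$ is generated by the classes $[a]$, $a\in L$, and the image of $H_*(\mathbb{CP}^\infty)$.

## 2. Cells and fibrations

For $n\ge1$, let $\mathcal S_n\subset\mathcal S$ consist of the objects whose $p$-localization lies in the localizing subcategory generated by the $\mathbb G^j$, $j\ge n$. Define $\mathrm{SH}_n$ likewise. A space lies in one of these categories if its suspension spectrum does. Clearly $\mathcal S_a\wedge\mathcal S_b\subset\mathcal S_{a+b}$.

Write
$$H_i(E)_w=\pi_{2w+i,w}(H\wedge E),$$
and call $i$ the *degree* and $w$ the *weight*. Homology of spaces is unreduced.

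By (I2), cellular $H$-modules are weight-graded complexes of $\Lambda$-modules. So the Künneth and universal coefficient theorems hold, and spectra in $\mathcal S_n$ have no homology in weights $<n$. A *$v$-equivalence* is a map inducing an isomorphism on homology in weights $\le v$.

Let $\lambda_n$ be the localization of $\mathcal S$ with kernel $\mathcal S_n$. It preserves colimits. Define
$$\delta_n(E)=\text{the connectivity of }\lambda_nE.$$
Thus $E\in\mathcal S_n$ if and only if $\delta_n(E)=\infty$.

If $E$ is $c$-connective, $\lambda_nE$ is obtained from $E_{(p)}$ by coning off maps from $p$-local cells $\Sigma^i\mathbb G^j$, $j\ge n$, successively for $i=c,c+1,\dots$. Hence $\delta_n(E)\ge c$, and the fiber of $E_{(p)}\to\lambda_nE$ is built from these cells. Smashing two such fiber sequences gives
$$\delta_n(E\wedge E')\ge1+\min(\delta_nE,\delta_nE')\qquad\text{for 1-connective }E,E'.\tag{1}$$

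**Lemma 2.1.** *Let $E\in\mathcal S_1$ be bounded below. If $E$ has no homology in weights $<n$, then $E\in\mathcal S_n$. If it has no homology at all, then $E_{(p)}=0$. The same holds in $\mathrm{SH}$, and for $\mathrm{MGL}$-modules with cells $\mathbb G^j\wedge\mathrm{MGL}$ and homology defined by $H\wedge_{\mathrm{MGL}}(-)$.*

*Proof.* Assume $E$ is $p$-local and $c$-connective. Put $\pi=\bigoplus_{w\ge1}[\Sigma^c\mathbb G^w,E]$. The ring $K^{MW}_*(\mathbb F_p)_{(p)}$ is generated over $\Lambda$ by $\eta$, with quotient $\Lambda$ modulo $\eta$. So (I1) and the cell structure identify $\pi/\eta$ with $\bigoplus_w\pi_{c+w,w}(H\wedge E)$.

Since $\eta$ raises weight, $\pi$ vanishes in weights $<n$. We can therefore kill $\pi$ using cells of weight $\ge n$. The result is $(c+1)$-connective and satisfies the same hypotheses. Iterating gives $\delta_n(E)=\infty$. If all homology vanishes, no cells are needed, so $E=0$. The other cases are identical. ∎

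We use two natural filtrations. Both are obtained from topology by sheafification and motivic localization.

**The Goodwillie tower** [AhK]. For 1-connective $E\in\mathcal S$, the spectrum $\Sigma^\infty\Omega^\infty E$ maps to a tower with layers $(E^{\wedge j})_{h\Sigma_j}$, $j\ge1$. The map to the first stage is the counit. The connectivity of the map to the $j$-th stage tends to infinity.

**The bar filtration.** Call a fiber sequence $F\to X\to B$ of connected spaces *good* if $B$ is simply connected. Then $X=F_{h\Omega B}$ and $B=*_{h\Omega B}$. So $\Sigma^\infty B$ is filtered with quotients $(\Sigma\Omega B)^{\wedge j}$, $j\ge1$. Likewise
$$J=\operatorname{fib}(\Sigma^\infty X\to\Sigma^\infty B)$$
is filtered with quotients $F\wedge(\Sigma\Omega B)^{\wedge j}$, $j\ge0$.

**Lemma 2.2.** *Let $E$ be 1-connective, let $F\to X\to B$ be good, and put $\delta=\delta_n$.*

(a) *$\delta(\Omega^\infty E)=\delta(E)$ and $\delta(\Omega B)=\delta(B)-1$.*

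(b) *As for a cofiber sequence,*
$$\delta X\ge\min(\delta F,\delta B),\quad \delta B\ge\min(\delta X,\delta F+1),\quad \delta F\ge\min(\delta X,\delta B-1).$$

(c) *If $E\in\mathcal S_n$, the map from $\Sigma^\infty\Omega^\infty E$ to the $j$-th stage has fiber in $\mathcal S_{(j+1)n}$. Consequently $\Omega^\infty$ preserves $v$-equivalences between 1-connective objects of $\mathcal S_1$.*

(d) *If $X,B\in\mathcal S_1$, then $F\in\mathcal S_n$ if and only if $J\in\mathcal S_n$.*

*Proof.* (a) By (1), the fiber of the counit has $\delta\ge\delta(E)+1$. Similarly, the cofiber of $\Sigma\Omega B\to B$ has $\delta\ge\delta(\Sigma\Omega B)+2$.

(b) The spectrum $\Sigma^\infty X$ is filtered with quotients $F$, $J/F$ and $B$. By (1) and (a), $\delta(J/F)\ge\min(\delta F+2,\delta B+1)$. The three inequalities follow.

(c) All later layers lie in $\mathcal S_{(j+1)n}$, so $\delta_{(j+1)n}$ of the fiber is arbitrarily large. For the last assertion, compare the finitely many layers that contribute in weights $\le v$.

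(d) By (a) and (b), $F$ and $\Omega B$ lie in $\mathcal S_1$. If $F\in\mathcal S_m$, then $J/F\in\mathcal S_{m+1}$. This gives one implication directly and the other by induction on $m$. ∎

For a space $X$, define
$$X_0=X,\qquad X_{j+1}=\operatorname{fib}(X_j\to\Omega^\infty\Sigma^\infty X_j).$$
Suppose $X\in\mathcal S_n$ is $c$-connective with $c\ge2$. The counit is a stable retraction of $X\to\Omega^\infty\Sigma^\infty X$. So (c), (d) and (I1) give
$$X_j\in\mathcal S_{2^jn},\qquad X_j\text{ is }(c+j)\text{-connective}.\tag{2}$$

## 3. The geometric input

The loop group model below is Bachmann's [Ba1]. Its homology in characteristic $p$ is computed in [BH] from the Birkhoff stratification. I use Quot schemes instead, following the idea of [BGL].

Let $\beta_i\in H_0(\mathbb P^\infty)_i$ be the standard basis, and put $G_n=\Omega_{\mathbb G}\mathrm{SL}_n$.

**Proposition 3.1.** *Let $n\ge2$.*

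(a) *$G_n\in\mathcal S_1$, and $H_*(G_n)=\Lambda[\beta_1,\dots,\beta_{n-1}]$ as a ring.*

(b) *$\Omega_{\mathbb G}S^{2n-1,n}\in\mathcal S_{n-1}$, and its homology is the quotient $\Lambda[\beta_{n-1}]$ of $H_*(G_n)$. The unit $S^{2n-2,n-1}\to\Omega_{\mathbb G}S^{2n-1,n}$ has cofiber in $\mathcal S_{2n-2}$.*

*Proof.* By affine representability [AHW], the singular construction computes $L_{\rm mot}\mathrm{SL}_n$ on smooth affines. So $G_n$ is modeled by $A\mapsto\mathrm{SL}_n(A[t^{\pm1}])/\mathrm{SL}_n(A)$.

Let $\mathcal B$ be the stack of rank $n$, degree $0$ bundles on $\mathbb P^1$ trivialized at $\infty$. Their determinants are canonically trivial. By Horrocks' theorem such a bundle is trivial on both charts, locally on the base. Thus $\mathcal B$ is the quotient of $\mathrm{SL}_n(A[t^{\pm1}])$ by $\mathrm{SL}_n(A[t])$ on one side and by $\ker(\mathrm{SL}_n(A[t^{-1}])\to\mathrm{SL}_n(A))$ on the other. Rescaling the variable contracts these groups to $\mathrm{SL}_n$ and to a point. Hence $G_n\simeq\mathcal B$.

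The stack $\mathcal B$ is the increasing union of the open substacks $\mathcal B_m$ on which $H^1(\mathbb P^1,E^\vee(m-1))=0$ fiberwise. Over $\mathcal B_m$, the maps $E(-m)\to\mathcal O^n$ inducing the given trivialization at $\infty$ form an affine bundle. Every such map is fiberwise injective. Taking cokernels identifies the total space with the Quot scheme of length $nm$ quotients of $\mathcal O_{\mathbb A^1}^n$, which is smooth.

Stratify this scheme by the lengths $d_1+\dots+d_i$ of the submodules generated by the first $i$ basis vectors. On a stratum the kernel has a unique basis
$$f_ie_i+\sum_{j<i}g_{ij}e_j,\qquad f_i\text{ monic of degree }d_i,\quad\deg g_{ij}<d_j.$$
So the stratum is an affine space of codimension $c=\sum_j(j-1)d_j$. By semicontinuity the strata can be ordered so that initial unions are open. Their normal bundles are trivial, so by homotopy purity each non-open stratum contributes a cell $S^{2c,c}$.

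It follows that $G_n\in\mathcal S_1$. Its homology is torsion-free and lies in degree $0$. In each weight its rank is at most that of $\Lambda[\beta_1,\dots,\beta_{n-1}]$.

Bott periodicity gives an H-map $G_n=\Omega_{\mathbb P}B\mathrm{SL}_n\to B\mathrm{GL}$, and $H_*(B\mathrm{GL})=\Lambda[\beta_1,\beta_2,\dots]$. The variety of rank one idempotent matrices $e$ is equivalent to $\mathbb P^{n-1}$. Choose a base point $e_0$ and map this variety to $G_n$ by
$$e\mapsto(te+1-e)(te_0+1-e_0)^{-1}.$$
For a suitable sign of the Bott element, the composite to $B\mathrm{GL}$ classifies the reduced tautological line bundle. So the image of $H_*(G_n)$ contains $\Lambda[\beta_1,\dots,\beta_{n-1}]$. Together with the rank bound this proves (a).

The fibration $S^{2n-1,n}\to B\mathrm{SL}_{n-1}\to B\mathrm{SL}_n$ gives $\Omega_{\mathbb G}S^{2n-1,n}=(G_n)_{hG_{n-1}}$. This space lies in $\mathcal S_1$. Its homology is $\Lambda[\beta_{n-1}]$, since $H_*(G_n)$ is free over $H_*(G_{n-1})$. The unit is split injective on homology by the triangle identity. Lemma 2.1 now gives (b). ∎

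The same fibration shows inductively that $B\mathrm{SL}_n\in\mathcal S_2$.

## 4. Loops preserve cells and resolutions

**Theorem 4.1.** *Let $n\ge2$. Then $\Omega_{\mathbb G}$ sends spectra in $\mathcal S_n$, and simply connected spaces in $\mathcal S_n$, to $\mathcal S_{n-1}$.*

*Proof.* Put $\delta=\delta_{n-1}$ and
$$e=\inf_{m\ge n}\delta(\Omega_{\mathbb G}\Sigma^\infty\mathbb G^m)\in[0,\infty].$$
On spectra $\Omega_{\mathbb G}$ preserves colimits. So $\delta(\Omega_{\mathbb G}E)\ge c+e$ for every $c$-connective $E\in\mathcal S_n$.

Let $X\in\mathcal S_n$ be a $c$-connective space with $c\ge2$. Apply Lemma 2.2 to the good fibrations
$$\Omega_{\mathbb G}X_{j+1}\to\Omega_{\mathbb G}X_j\to\Omega^\infty\Omega_{\mathbb G}\Sigma^\infty X_j.\tag{3}$$
All the bases have $\delta\ge c+e$, and the connectivity of $\Omega_{\mathbb G}X_j$ tends to infinity. Hence
$$\delta(\Omega_{\mathbb G}X)\ge c+e.\tag{4}$$
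It remains to prove $e=\infty$.

Suppose we know that $\Omega_{\mathbb G}X\in\mathcal S_{n-1}$. Then (3) for $j=0$ and (4) for $X_1$ give
$$\delta(\Omega_{\mathbb G}\Sigma^\infty X)\ge c+e+2.$$
For $m\ge\max(n,3)$, Proposition 3.1 lets us take $X=S^{2m-1,m}$ and $c=m-1$. We get $\delta(\Omega_{\mathbb G}\Sigma^\infty\mathbb G^m)\ge e+2$.

For $m=n=2$, take $X=B\mathrm{SL}_2$ and $c=2$. This is allowed because $\Omega_{\mathbb G}X=BG_2$. By the bar filtration, $X/S^{4,2}$ is stably 4-connective and lies in $\mathcal S_2$. So $\delta(\Omega_{\mathbb G}\Sigma^\infty S^{4,2})\ge e+3$, that is, $\delta(\Omega_{\mathbb G}\Sigma^\infty\mathbb G^2)\ge e+1$.

Thus $e\ge e+1$, and $e=\infty$. ∎

**Corollary 4.2.** *For $n\ge1$, $\omega^\infty\mathrm{SH}_n\subset\mathcal S_n$. For $n\ge2$, the unit of $(\sigma^\infty,\omega^\infty)$ on $\mathcal S_n$ has cofiber in $\mathcal S_{2n}$, and the counit on $\mathrm{SH}_n$ has cofiber in $\mathrm{SH}_{2n}$.*

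*Proof.* All these functors preserve colimits, so it suffices to treat spheres. The first claim follows from Theorem 4.1 and
$$\omega^\infty\sigma^\infty E=\operatorname{colim}_r\Omega_{\mathbb G}^r(\mathbb G^r\wedge E).$$
Let $m\ge2$ and $X=S^{2m+1,m+1}$. By Proposition 3.1, (2), Theorem 4.1 and Lemma 2.2, each map in
$$\Sigma^\infty S^{2m,m}\to\Sigma^\infty\Omega_{\mathbb G}X\to\Sigma^\infty\Omega^\infty\Omega_{\mathbb G}\Sigma^\infty X\to\Omega_{\mathbb G}\Sigma^\infty X$$
has cofiber in $\mathcal S_{2m}$. So for $E\in\mathcal S_n$, the $r$-th map of the colimit has cofiber in $\Omega_{\mathbb G}^r\mathcal S_{2n+2r}\subset\mathcal S_{2n}$. This proves the claim for the unit. The triangle identity gives the claim for the counit. ∎

A *diagram* will mean a coaugmented cosimplicial object $E^{-1}\to E^\bullet$. It is *split* if it has extra codegeneracies.

For $N\ge n$, let $\mathcal C_n(N)$ be the class of diagrams in $\mathcal S_n$ generated under finite extensions by split diagrams and by diagrams in $\mathcal S_N$. A diagram *converges in $\mathcal S_n$* if it lies in $\mathcal C_n(N)$ for all $N$. For diagrams of spaces, these terms refer to suspension spectra.

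For a convergent diagram, in each weight $w$, the spectral sequence of the coaugmented Tot tower
$$E_2^{s,i}=H^s\big(H_i(E^\bullet)_w\big),\quad s\ge-1,\qquad d_r:E_r^{s,i}\to E_r^{s+r,\,i+r-1},\tag{5}$$
vanishes from some finite page on. Indeed, for a split diagram the transition maps of this tower are zero on homotopy groups. For a finite extension of split diagrams, all composites of a fixed length are therefore zero.

Let $\mathcal U$ be the monad $X\mapsto\Omega^\infty(\mathrm{MGL}\wedge X)$. Schubert cells show that $\mathrm{MGL}/\mathbb 1\in\mathrm{SH}_1$. So $\mathcal U$ preserves simply connected spaces in $\mathcal S_2$.

**Proposition 4.3.**

(a) *In a diagram of good fibrations with terms in $\mathcal S_n$, if two of the three terms lie in $\mathcal C_n(N)$, so does the third.*

(b) *If $E\in\mathcal C_n(N)$ is levelwise 1-connective, then $\Omega^\infty E\in\mathcal C_n(N)$.*

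(c) *If a diagram $X$ of simply connected spaces converges in $\mathcal S_2$, then $\Omega_{\mathbb G}X$ converges in $\mathcal S_1$.*

(d) *For a simply connected space $X\in\mathcal S_2$, the diagram $X\to\mathcal U^{\bullet+1}X$ converges in $\mathcal S_2$.*

*Proof.* Functors preserve split diagrams. So $\mathcal C_n(N)\wedge\mathcal C_n(N)\subset\mathcal C_n(N+1)$. Also $E\mapsto(E^{\wedge j})_{h\Sigma_j}$ preserves $\mathcal C_n(N)$: its value on an extension is finitely filtered by products of extended powers of the two ends. Part (b) now follows from Lemma 2.2(c).

(a) Induct on $N$, proving also that $\Omega B\in\mathcal C_n(N)$. The case $N=n$ is trivial. By induction $F$ and $\Omega B$ lie in $\mathcal C_n(N-1)$. So all bar filtration quotients with at least two factors lie in $\mathcal C_n(N)$, and the tails of the filtrations lie in $\mathcal S_N$. Modulo $\mathcal C_n(N)$, therefore, $F\to X\to B$ is a cofiber sequence and $\Sigma\Omega B\simeq B$.

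(c) By (a) and (b), every $X_j$ converges. On spectra, $\Omega_{\mathbb G}\mathcal C_2(N+1)\subset\mathcal C_1(N)$ by Theorem 4.1. So the bases in (3) converge. Given $N$, we have $\Omega_{\mathbb G}X_j\in\mathcal S_N$ for large $j$, by (2). Now descend on $j$ using (a).

(d) Put $\Psi=\omega^\infty(\mathrm{MGL}\wedge\sigma^\infty(-))$ and $\Phi=\operatorname{fib}(\mathrm{id}\to\Psi)$. Corollary 4.2 gives $\Phi\mathcal S_m\subset\mathcal S_{m+1}$ for $m\ge2$. Let $E$ be the suspension spectrum of the diagram. Then $\Psi E$ is split. The cofiber sequences
$$\Phi^{j+1}E\to\Phi^jE\to\Phi^j\Psi E$$
show that $E\in\mathcal C_2(N)$ for all $N$. ∎

**Corollary 4.4.** *Let $Z\in\mathcal S_2$ be simply connected. Suppose that in weights $\le N$ its homology is free of finite type, lies in degree $0$, and is dual to a polynomial ring. In these weights, suspension identifies $H_{-1}(\Omega Z)$ with $PH_0(Z)$, and $H^*(\Omega Z)$ is the exterior algebra on the dual of $H_{-1}(\Omega Z)$.*

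*Proof.* The Eilenberg–Moore diagram $\Omega Z\to Z^{\times\bullet}$ is the fiber of a map from a split diagram to the constant diagram $Z$. So it converges. In weights $\le N$ the Eilenberg–Moore spectral sequence has a single row. It gives an isomorphism of rings $H^*(\Omega Z)=\operatorname{Tor}^{H^*Z}(\Lambda,\Lambda)$. ∎

## 5. The homology of the Wilson spaces

Let $n\ge1$. The space $W_n$ is $n$-connective, and it lies in $\mathcal S_n$ by Corollary 4.2.

A series $f\in L[[x_1,\dots,x_r]]$ of cohomological degree $2n$ defines a map $(\mathbb P^\infty)^r\to W_n$, and also a map $(\mathbb{CP}^\infty)^r\to W_n^{\rm top}$. Summing over all $r$ and $f$ gives
$$H_0(W_n)\xleftarrow{\ \alpha\ }\bigoplus_{r,f}H_0((\mathbb P^\infty)^r)\xrightarrow{\ \alpha^{\rm top}\ }H_{2*}(W_n^{\rm top}).$$
By (I4), $\alpha^{\rm top}$ is onto. Both maps respect coproducts. They also respect products, defined in the middle by $f(x)+g(y)$, and suspensions, defined by $f\mapsto x_0f$ and $z\mapsto\beta_1\otimes z$.

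Call $W_n$ *standard in weight $w$* if, in that weight:

- its homology lies in degree $0$;
- $\alpha$ is onto;
- $\ker\alpha=\ker\alpha^{\rm top}$.

In a range of standard weights, all of (I4) carries over. In such a range every homology class also lifts to $\mathrm{MGL}$-homology, because this is true for $(\mathbb P^\infty)^r$.

**Theorem 5.1.** *For every $n\ge1$, $W_n$ is standard in all weights.*

*Proof.* We prove by induction on $d\ge0$ that every $W_m$ is standard in weight $m+d$. Weights $<m$ are trivial.

First let $m>\max(d,1)$. By Lemma 2.2(c) and Corollary 4.2, the map $\widetilde H_*(W_m)\to H_*(\Sigma^{2m,m}\mathrm{MGL})$ is an isomorphism in weights $<2m$. The same holds in topology. The rings $H_*\mathrm{MGL}$ and $H_*\mathrm{MU}$ agree, compatibly with $L$ and with the images $b_i$ of the $\beta_i$ [Ho, §6]. In both settings, $f$ sends $\beta_{i_1}\otimes\dots\otimes\beta_{i_r}$ to the corresponding coefficient of
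$$f(b(t_1),\dots,b(t_r)),\qquad b(t)=\sum_{i\ge1}b_it^i.\tag{6}$$
So $W_m$ is standard in weight $m+d$.

Now descend on $m$. Let $n\ge2$, and put $N=n+d$ and $w=N-1$. We may assume:

> Every $W_m$ is standard in weights $<m+d$, and $W_n$ is also standard in weight $N$.

We must show that $W_{n-1}$ is standard in weight $w$.

**Step 1: a resolution of the sphere.** For $s\ge-1$ put
$$X^s=\mathcal U^{s+1}B\mathrm{SL}_{n-1},\qquad Y^s=\mathcal U^{s+1}B\mathrm{SL}_n,\qquad F^s=\operatorname{fib}(X^s\to Y^s).$$
Then $F^{-1}=S^{2n-1,n}$. For $s\ge0$ we have $F^s=\Omega Z^s$, where $Z^s=\mathcal U(Y^{s-1}/X^{s-1})$. By Proposition 4.3, both $F^\bullet$ and $\Omega_{\mathbb G}F^\bullet$ converge.

We claim the following for all $s\ge-1$.

(i) In weights $\le d$, $H_*(X^s)$ is finite free, lies in degree $0$, and lifts to $\mathrm{MGL}_{**}(X^s)$.

(ii) In weights $\le N$, $H_*(Y^s,X^s)$ is finite free, lies in degree $0$, and lifts to $\mathrm{MGL}_{**}(Y^s)$. It vanishes in weights $<n$ and has rank one in weight $n$.

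For $s=-1$, use $H^*(B\mathrm{SL}_n)=\Lambda[c_2,\dots,c_n]$. The lifts exist because the homology of the classifying space of the maximal torus surjects onto $H_*(B\mathrm{SL}_n)$.

Assume the claims for $s-1$. Lift a basis in (i), and apply Lemma 2.1, Corollary 4.2 and Lemma 2.2(c). This gives a $d$-equivalence from a finite product of spaces $W_m$ to $X^s$, which proves (i).

Lifting a basis in (ii) gives a map
$$(\mathrm{MGL}\wedge X^{s-1})\oplus\bigoplus_j\Sigma^{2m_j,m_j}\mathrm{MGL}\to\mathrm{MGL}\wedge Y^{s-1}$$
with cofiber in $\mathrm{SH}_{N+1}$. Exactly one $m_j$ equals $n$, and the others are larger. So $X^s\times\prod W_{m_j}\to Y^s$ is an $N$-equivalence. Through weight $N$, therefore,
$$H_*(Y^s,X^s)=H_*(X^s)\otimes\widetilde H_*\Big(\prod W_{m_j}\Big).$$
Only weights $\le d$ of $X^s$ occur here, so (ii) follows.

For $s\ge0$ we have also obtained
$$\prod W_{m_j}\to Z^s\ \text{ an $N$-equivalence},\qquad \prod W_{m_j-1}\to\Omega_{\mathbb G}F^s\ \text{ a $w$-equivalence}.\tag{7}$$
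In these ranges, the only homology not known to be standard is weight $w$ of the single factor $W_{n-1}$.

The coaugmentation is split injective on relative homology, so it is an isomorphism in weight $n$. We may therefore take the weight $n$ generator at every stage to be the image of the one for $B\mathrm{SL}_n$.

**Step 2: the primitives are exact.** Put $P^s=H_{-1}(F^s)$, in weights $\le N$. By Corollary 4.4, cup products identify $H_{-j}(F^s)$ with $\bigwedge^jP^s$. This is natural in $s$, and it also holds for $s=-1$.

We show by induction on $v\le N$ that
$$0\to P^{-1}_v\to P^0_v\to P^1_v\to\cdots$$
is exact. In weights $<v$, exactness and freeness make $P^{-1}\to P^\bullet$ a cosimplicial homotopy equivalence. Every functor preserves such equivalences. So $\bigwedge^jP^\bullet$ is exact in weight $v$ for $j\ge2$. Only the row $i=-1$ of (5) remains, and it must vanish.

**Step 3: the error groups are constant.** Put $A^s=H_0(\Omega_{\mathbb G}F^s)$, in weights $\le w$.

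The natural map $H_0(\Omega_{\mathbb P}Y^s)\to A^s$ is a surjection of rings in these weights. For $s=-1$ this is Proposition 3.1. For $s\geq0$ it holds because the second map in (7) factors through $\Omega_{\mathbb P}Y^s$. The structure maps of $\Omega_{\mathbb P}Y^\bullet$ are loop maps. Hence those of $A^\bullet$ are multiplicative.

In weights $<w$, the ring $A^s$ is polynomial. In the same range, $\mathbb G_m$-suspension identifies $QA^s$ with $P^s$, raising weight by one.

Let $\mathrm{Dec}^s$ be the weight $w$ part of the universal commutative graded algebra that agrees with $A^s$ in weights $<w$. It has a natural finite filtration with quotients $\operatorname{Sym}^j(QA^s)_w$, $j\ge2$. By Step 2, $\mathrm{Dec}^\bullet$ is exact.

Suspension kills products, so there is a natural complex
$$0\to\mathrm{Dec}^s\to A^s_w\to P^s_N\to0.\tag{8}$$
Let $h^s_0,h^s_1,h^s_2$ be its homology groups, from left to right. Call these, together with the groups $H_i(\Omega_{\mathbb G}F^s)_w$ for $i\ne0$, the *error groups*. They vanish for $s=-1$ by Proposition 3.1.

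Define error groups in the same way with $Z^s$ replaced by any finite product of spaces $W_m$, $m\ge n$. They are additive in products, because the Künneth cross terms in $\mathrm{Dec}$ and in $A_w$ agree. For $m>n$ they vanish, by the induction hypothesis and (I4). So by (7), the map $W_n\to Z^s$ induces an isomorphism on error groups for every $s\ge0$.

Applying $\mathcal U$ to the coaugmentation gives a structure map $F^0\to F^s$. By our choice of generators it is compatible with the maps from $\Omega W_n$. So it is an isomorphism on error groups. The same then holds for its retraction, the unique structure map $F^s\to F^0$, and hence for all structure maps in degrees $\ge0$.

Thus each error group is zero for $s=-1$ and constant for $s\ge0$.

**Step 4: the error groups vanish.** Write $h_j$ for the constant value of $h_j^s$. Consider the double complex formed by (8). Since $\mathrm{Dec}^\bullet$ and $P_N^\bullet$ are exact, it gives
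$$H^s(A_w^\bullet)=h_{s+1}\quad(s=-1,0,1),\qquad H^s(A^\bullet_w)=0\quad(s>1).$$
So for $\Omega_{\mathbb G}F^\bullet$, the $E_2$-page of (5) is supported in the column $s=0$ and at the two positions $(s,i)=(\pm1,0)$. Its entries are exactly the error groups. No $d_r$ with $r\ge2$ connects two of these positions. By convergence, all the error groups vanish.

**Step 5: conclusion.** The weight $w$ homology of $W_{n-1}$ therefore lies in degree $0$, and
$$0\to\mathrm{Dec}\to H_0(W_{n-1})_w\to PH_0(W_n)_N\to0$$
is exact. In particular the middle group is free.

The image of $\alpha$ contains $\mathrm{Dec}$. It also surjects onto the primitives, by (I4) and because $W_n$ is standard through weight $N$. So $\alpha$ is onto.

In a connected commutative Hopf algebra over $\mathbb Q$, a decomposable primitive is zero. Hence $\alpha(z)=0$ if and only if both its suspension and its reduced coproduct vanish. The same criterion holds for $\alpha^{\rm top}(z)$. Both conditions involve only weights already known to be standard. So $\ker\alpha=\ker\alpha^{\rm top}$. ∎

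## 6. Norms

We recall the formal properties of norms [BHo, BEH, Ba3].

- Normed monoids form a semiadditive category. The forgetful functor to spaces is monadic and preserves sifted colimits. Its left adjoint is $T$.
- There is an adjunction $\bar\Sigma^\infty\dashv\bar\Omega^\infty$ with $\mathrm{SH}$. The functor $\bar\Sigma^\infty$ is symmetric monoidal, and $\bar\Sigma^\infty T$ is the suspension spectrum functor $\Sigma^\infty_{\mathbb P}$.
- The extended power $D_jX$ is the colimit of the objects $f_\sharp q_\otimes(X_{Y'})$. Here $f:Y\to\operatorname{Spec}k$ is smooth and $q:Y'\to Y$ is finite étale of degree $j$.
- The $D_j$ preserve sifted colimits. They commute with $T$, with $\bar\Sigma^\infty$, and with extension of scalars to $\mathbb 1_{(p)}$ or $H$. The functor $\mathrm{NSym}=\bigoplus_jD_j$ takes sums to tensor products.
- As rings, $\Sigma^\infty_{\mathbb P}(TX)_+\simeq\mathrm{NSym}(\Sigma^\infty_{\mathbb P}X)$ [Ba3, Corollary 3.39].

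A connected normed monoid $Z$ is $\Omega^\infty$ of the 1-connective spectrum
$$\mathbb BZ=\operatorname{colim}_i\Sigma^{-i}\Sigma^\infty B^iZ\in\mathcal S.$$
This is built from smash powers of $Z$ by colimits and desuspensions. The functor $\mathbb B$ preserves finite sums and sifted colimits, hence all colimits. The same holds for $\bar\Omega^\infty$ on 1-connective spectra.

Put $\bar H_*(Z)=H_*(\bar\Sigma^\infty Z)$.

**Lemma 6.1.** *For $j,v\geq1$, $D_j\mathrm{SH}_v\subset\mathrm{SH}_{jv}$. If $V$ is a sum of $H$-modules $\Sigma^{2w,w}H$ with $w\ge1$, then $\pi_{**}\mathrm{NSym}_H(V)=\operatorname{Sym}(\pi_{**}V)$.*

*Proof.* The spectrum $D_jS^{2w,w}$ is the Thom spectrum of $w$ copies of the permutation representation over $B_{\text{ét}}\Sigma_j$. Let $\Gamma$ be a Sylow $p$-subgroup. The transfer makes this spectrum a $p$-local retract of the corresponding Thom spectrum over $B_{\text{ét}}\Gamma$, and $B_{\text{ét}}\Gamma$ is motivically contractible [Ba2, Proposition 2.1 and its proof].

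In characteristic $p$, every representation of $\Gamma$ is an iterated extension of trivial ones. So the second Thom spectrum is $S^{2jw,jw}$. The retract is nonzero by the Thom isomorphism, and the $p$-local sphere has endomorphism ring $\Lambda$. Hence $(S^{2w,w})^{\wedge j}\to D_jS^{2w,w}$ is a $p$-local equivalence. This proves the second assertion.

Consider the $E$ with $D_jE\in\mathrm{SH}_{jv}$ for all $j\ge1$. They include the $S^{2w,w}$ with $w\geq v$, and they are closed under sums and sifted colimits. They are also closed under desuspension, by induction on $j$. Indeed, the skeletal filtration of $D_j\Sigma E=|D_j(E^{\oplus\bullet})|$ has first quotient $\Sigma D_jE$, and its other quotients involve only products of lower extended powers. ∎

**Lemma 6.2.** *Let $Z$ be a connected normed monoid whose underlying space lies in $\mathrm{SH}_1$.*

(a) *If $H_*(Z)$ is free and lies in degree $0$, then $\bar H_*(Z)$ is the André–Quillen homology (derived indecomposables) of the augmented ring $H_0(Z)$.*

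(b) *If $\bar H_*(Z)=0$, then $\widetilde H_*(Z)=0$.*

*Proof.* The resolution $Z=|T^{\bullet+1}Z|$ gives $\bar\Sigma^\infty Z=|\Sigma^\infty_{\mathbb P}T^\bullet Z|$.

(a) By Lemma 6.1, $H_0(T^{\bullet+1}Z)$ is the standard resolution of $H_0(Z)$ by symmetric algebras. Since $\bar\Sigma^\infty$ is additive, the natural map $\widetilde H_0\to\bar H_0$ kills products. On each term of the resolution it identifies $QH_0$ with $\bar H_*$.

(b) Suppose $Z\in\mathrm{SH}_v$. By Lemma 6.1, the iterated degeneracies $\Sigma^\infty_{\mathbb P}Z\to\Sigma^\infty_{\mathbb P}T^sZ$ are $v$-equivalences. So $\widetilde H_*(Z)_v=\bar H_*(Z)_v=0$. Lemma 2.1 gives $Z\in\mathrm{SH}_{v+1}$, and we iterate. ∎

The effectivity argument in the next lemma is adapted from [BH, §4.5].

**Lemma 6.3.** *For $n\geq1$, the normed monoid $D_n^\otimes K_1$ is connected and $p$-local, and its underlying space lies in $\mathrm{SH}_n$. Moreover $\mathbb BD_n^\otimes K_1\in\mathcal S(n)$.*

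*Proof.* A connected normed monoid is the realization of a simplicial object that is zero in degree $0$. So $D_n^\otimes$ preserves connectedness.

Since $K(\mathbb Z(1),2)=\mathbb P^\infty$, Lemma 2.2 shows that $K_1$ and $\mathbb BK_1$ lie in $\mathcal S_1$, and that $H_*(K_1)=H_*(\mathbb P^\infty)$. By Lemma 6.1, $D_n^\otimes K_1=|TD_n(T^\bullet K_1)|$ lies in $\mathrm{SH}_n$.

*Locality.* A norm $q_\otimes$ of degree $n$ sends multiplication by $a\in\mathbb N$ to multiplication by the finite étale cover associated with the $\Sigma_n$-set $\{1,\dots,a\}^n$. The number of orbits of each type is a rational polynomial in $a$ with no constant term. So for a prime $\ell\ne p$ and $m\gg0$, the automorphism $q_\otimes(\ell^m)$ of $q_\otimes K_1$ is divisible by $\ell$. Hence $\ell$ is invertible on $q_\otimes K_1$, and so on $D_n^\otimes K_1$.

*Effectivity.* For $r\geq1$, let $\mathcal E_r$ be the smallest class of connected normed monoids that contains every $T(S^{2r,r}\wedge Y)$ and is closed under colimits and two-out-of-three in cofiber sequences. Then $\mathcal E_a\otimes\mathcal E_b\subset\mathcal E_{a+b}$.

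We first check that $\mathbb B\mathcal E_r\subset\mathcal S(r)$. It suffices to treat $T(V/V')$, where $V=\mathbb A^r\times U$ and $V'=(\mathbb A^r\setminus0)\times U$ with $U$ smooth affine. The map $T(V'_+)\to T(V_+)$ is a colimit of Weil restrictions of $V'\subset V$. These are open immersions with complement of codimension $\ge r$. By purity, the stable cofiber lies in $\mathcal S(r)$. Taking bar constructions proves the claim.

Now put $Z_0=K_1$, and let $Z_{i+1}$ be the cofiber of $T(S^{2,1}\wedge\Omega_{\mathbb P}Z_i)\to Z_i$. The colimit $Z_\infty$ has $\Omega_{\mathbb P}Z_\infty=*$. So $\mathbb BZ_\infty$ is right orthogonal to $\mathcal S(1)$. It also lies in $\mathcal S(1)$, so $Z_\infty=0$.

We show by induction on $j\ge1$ that $D_j^\otimes Z_i\in\mathcal E_j$ for all $i$. Write $Z_{i+1}$ as a bar construction. Then the cofiber of $D_j^\otimes Z_i\to D_j^\otimes Z_{i+1}$ is built by colimits from objects
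$$D_{j-b}^\otimes Z_i\otimes TD_b(S^{2,1}\wedge Y),\qquad b\ge1.$$
A norm of degree $b$ sends $S^{2,1}$ to the Thom space of a rank $b$ bundle. By Zariski descent, the second factor lies in $\mathcal E_b$. So all these cofibers lie in $\mathcal E_j$. Since $D_j^\otimes Z_\infty=0$, so does $D_j^\otimes Z_i$. ∎

## 7. One Koszul complex

Write $L=\Lambda[a_1,a_2,\dots]$, with universal formal group law $+_F$. Choose $a_{p^h-1}=v_h$ to be the coefficient of $t^{p^h}$ in $[p]_F(t)$. Put
$$R=L[b_1,b_2,\dots]\big/\big(b(s+t)=b(s)+_Fb(t)\big).$$
Give $b_i$ level $1$ and weight $i$. Give $a_i$ level $-i$ and weight $0$. Let $R^n$ be the part of level $n$.

Let $\nu_m=\gcd_{0<i<m}\binom mi$. It equals $p$ if $m$ is a power of $p$, and is a unit of $\Lambda$ otherwise. Define a differential graded algebra
$$\mathcal K=\Lambda[b_1,b_2,\dots]\otimes\textstyle\bigwedge(e_2,e_3,\dots),\qquad de_m=\nu_mb_m,$$
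where $e_m$ has level $1$, weight $m$ and degree $1$. The next lemma is a form of [RW, Lemma 4.15].

**Lemma 7.1.** *The ring $R$ is torsion-free, $R\otimes\mathbb Q=L_{\mathbb Q}[b_1]$, and $R\otimes_L^{\mathbb L}\Lambda\simeq\mathcal K$ multiplicatively.*

*Proof.* A suitable integer combination of the degree $m$ coefficients of the defining relation has the form
$$r_m=\nu_mb_m+(\text{a polynomial in }b_1,\dots,b_{m-1}\text{ with coefficients in }(a_1,a_2,\dots)).$$
Modulo the lower relations, the degree $m$ part of the defining relation is a symmetric 2-cocycle. By Lazard's lemma it equals $r_m\cdot\big((s+t)^m-s^m-t^m\big)/\nu_m$. So the $r_m$ generate the ideal of relations. This gives $R\otimes\mathbb Q$.

We claim that $r_2,\dots,r_m$ is a regular sequence in $\mathbb F_p[a_1,\dots,a_{m-1},b_1,\dots,b_m]$. The $r_j$ are homogeneous for the positive grading $|a_i|=i$, $|b_i|=2i-1$. So it suffices to bound the codimension of their zero set.

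Let $p^e\le m<p^{e+1}$. The equations $r_j=0$ with $j$ not a power of $p$ eliminate the corresponding $b_j$. This leaves $e$ equations.

At a point of the zero set, $[p]_F(b(t))\equiv b(pt)=0$ modulo $t^{m+1}$. Either $b\equiv0$, or its leading term has degree $p^s$ for some $s\le e$. In the second case $v_1=\dots=v_{e-s}=0$. So the zero set lies in the union, over $0\le s\le e$, of the linear spaces
$$b_1=b_p=\dots=b_{p^{s-1}}=0,\qquad v_1=\dots=v_{e-s}=0.$$
Each has codimension $e$, which proves the claim.

Thus $p,r_2,r_3,\dots$ is regular. It follows that $R$ is torsion-free and that the Koszul complex on the $r_m$ is an $L$-free resolution of $R$. Setting all $a_i=0$ gives $\mathcal K$. ∎

**Proposition 7.2.** *For $n\ge1$, $\bar H_*(W_n)=R^n$, in degree $0$. This is compatible with products and with the action of $L$.*

*Proof.* By Theorem 5.1 and Lemma 6.2(a), $\bar H_*(W_n)=QH_0(W_n)$. The sum $\bigoplus_{n\in\mathbb Z}\bar H_0(W_n)$ is a commutative $L$-algebra. Let $b_i$ be the image of $\beta_i$ under the orientation $\mathbb P^\infty\to W_1$.

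Formula (6) holds in this algebra, since $\bar\Sigma^\infty$ is additive and monoidal. Applied to $f=x_1+_Fx_2$, it gives the defining relation of $R$. So we get maps $R^n\to\bar H_0(W_n)$. They are onto for $n\geq1$ because $\alpha$ is onto.

The composite to $H_*\mathrm{MGL}$ sends $b_1$ to $1$ and is injective on $L$. In each level and weight, Lemma 7.1 then shows that the map is injective. ∎

**Theorem 7.3** (Hopkins–Morel at the characteristic, first proved in [BH]). *Any $\mathrm{MGL}$-module map $M=\mathrm{MGL}/(a_1,a_2,\dots)\to H$ extending the orientation is an equivalence. Moreover $\pi_{**}\mathrm{MGL}=L$.*

*Proof.* Such a map exists by (I2). The Koszul filtration of $M$ and Proposition 7.2 give
$$\bar H_*(\bar\Omega^\infty\Sigma^{2,1}M)=\operatorname{Tor}^L_*(R,\Lambda)^1=\Lambda b_1\oplus\bigoplus_{i\ge1}\mathbb F_p\,b_{p^i},$$
concentrated in degree $0$.

The ring $H_0(K_1)$ is the divided power algebra. It is the complete intersection $\Lambda[y_0,y_1,\dots]/(y_i^p-pu_iy_{i+1})$, where $y_i=\beta_{p^i}$ and the $u_i$ are units. By Lemma 6.2(a),
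$$\bar H_*(K_1)=\Lambda y_0\oplus\bigoplus_{i\ge1}\mathbb F_p\,y_i.$$
Our map sends $b_{p^i}$ to $y_i$, so it is an isomorphism on $\bar H_*$.

Let $C$ be the cofiber of $\Sigma^{2,1}M\to\Sigma^{2,1}H$. Both $\omega^\infty\Sigma^{2,1}M$ and $\omega^\infty\Sigma^{2,1}H=\mathbb BK_1$ lie in $\mathcal S_1$. Hence so does the space $\bar\Omega^\infty C$. Lemmas 6.2(b) and 2.1 now give $\omega^\infty C=0$. Since $C$ is effective by (I2), $C=0$.

For the last assertion put $M_r=\mathrm{MGL}/(a_{r+1},a_{r+2},\dots)$. We show that $\pi_{**}M_r=\Lambda[a_1,\dots,a_r]$. For $r=0$ this is (I2). If it holds for $r-1$, then $\pi_{**}M_r\to\pi_{**}M_{r-1}$ is onto. So $a_r$ acts injectively, with cokernel $\Lambda[a_1,\dots,a_{r-1}]$. Since $M_r$ is connective and $a_r$ raises connectivity, the claim follows for $r$. Finally, the connectivity of $\mathrm{MGL}\to M_r$ tends to infinity. ∎

### Proof of Theorem A

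The case $n=1$ is a tautology. We first compare the two sides on $\bar H_*$.

*The target.* Consider the map of graded $E_\infty$-rings
$$\mathbf M=\{\Sigma^{2n,n}\mathrm{MGL}\}_n\to\mathbf H=\{\Sigma^{2n,n}H\}_n.$$
By Theorem 7.3, their graded spectra of global sections are the discrete rings $L$ and $\Lambda$, and $\mathbf M\otimes_L\Lambda\to\mathbf H$ is an equivalence.

Let $B_\bullet=L^{\otimes(\bullet+1)}$ be the bar resolution of $\Lambda$ by commutative $L$-algebras. Then $\mathbf H=|\mathbf M\otimes_LB_\bullet|$. In level $n\ge1$, every term is a sum of spectra $\Sigma^{2m,m}\mathrm{MGL}$ with $m\ge n$.

Apply the lax monoidal functor $H\wedge\bar\Sigma^\infty\bar\Omega^\infty$. By Proposition 7.2, in positive levels we obtain the simplicial ring $R\otimes_LB_\bullet$, concentrated in degree $0$. By Lemma 7.1, $\bar H_*(K_n)$ is therefore the level $n$ homology of $\mathcal K$.

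The same holds with $\mathbb F_p$-coefficients, multiplicatively. So $\bigoplus_{n\ge1}\bar H_*(K_n;\mathbb F_p)$ is the positive level part of
$$H_*(\mathcal K/p)=\mathbb F_p[b_1,b_p,b_{p^2},\dots]\otimes\textstyle\bigwedge(e_p,e_{p^2},\dots).\tag{9}$$

*The source.* The $H$-module $H\wedge\bar\Sigma^\infty K_1$ is the cofiber of the map $V'\to V$, $e_m\mapsto\nu_mb_m$, between free modules on generators of degree $0$. Hence
$$\bigoplus_nH\wedge\bar\Sigma^\infty D_n^\otimes K_1=\mathrm{NSym}_H(V)\otimes_{\mathrm{NSym}_H(V')}H.$$
By Lemma 6.1, its homotopy is also the homology of $\mathcal K$, both integrally and modulo $p$.

*The comparison.* The canonical map is multiplicative and is the identity in level $1$. The algebra (9) is generated in level $1$. So $D_n^\otimes K_1\to K_n$ is onto on $\bar H_*(-;\mathbb F_p)$. In each weight the two sides have the same finite dimension, so the map is bijective. The integral groups are finitely generated in each weight, so it is an isomorphism on $\bar H_*$.

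Let $n\ge2$, and let $Z$ be the cofiber of $D_n^\otimes K_1\to K_n$ in normed monoids. Theorem 7.3 and Corollary 4.2 show that $\mathbb BK_n$ and $K_n$ lie in $\mathcal S_n$. Together with Lemma 6.3, this shows that $Z$ lies in $\mathrm{SH}_1$, and that $\mathbb BZ$ is a connective $p$-local object of $\mathcal S(2)$.

Since $\bar H_*(Z)=0$, Lemmas 6.2(b) and 2.1 give $(\Sigma^\infty_{\mathbb P}Z)_{(p)}=0$. Hence $\sigma^\infty\mathbb BZ=0$, and (I3) gives $\mathbb BZ=0$. Therefore $D_n^\otimes K_1\to K_n$ is an equivalence. ∎
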